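# One spectral sequence for a tower of fibrations, and Matschke's conjecture on differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matschke connected the iterated homology of a tower of $n$ fibrations to the homology of its total space through $n$ successive spectral sequences, or through one transfinite one. We show that one ordinary, strongly convergent spectral sequence suffices. The iterated homology is page $2^n$ of a weighted skeleton filtration, and $2^n$ is optimal. We prove an analogue for composites of $n$ derived functors. We also determine all natural operations on the pages of Matschke's higher spectral sequences that arise by iterated homology. This proves his conjecture that each such page has exactly $n$ differentials.

## 1. Introduction

For $P=(P_1,\dots,P_n)\in\mathbb Z^n$ put $|P|=\sum P_i$. Let $e_1,\dots,e_n$ be the standard basis, and put $e_0=0$ and $e_I=\sum_{i\in I}e_i$.

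### 1.1 Previous results

Let $X_0\to X_1\to\dots\to X_n\to X_{n+1}=*$ be a tower of Serre fibrations of spaces of CW homotopy type. Let $F_k$ be the fibre of $X_k\to X_{k+1}$, and let $h$ be the homology theory of a spectrum. With the natural local coefficients, put
$$\mathbf H_{P,m}=H_{P_n}\big(F_n;\cdots H_{P_1}(F_1;h_{m-|P|}(F_0))\cdots\big).$$

Matschke [M1, Theorem 5.1] constructs a spectral system over the downsets of $\mathbb Z^n$ with second page $\mathbf H$ and limit $h_*(X_0)$. He gives two routes from this page to the limit. One runs through $n$ spectral sequences, with an extension problem after each. The other is a transfinite spectral sequence in the sense of Hu [Hu].

In [M1, §3.2.4] he conjectures that, as one repeatedly takes homology starting from the first page, there are at every step *exactly* $n$ differentials that enlarge the two sets $Z,B\subset\mathbb Z^n$ describing the page.

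The strongest later result I know is Matschke's sequel [M2], which proves the existence half of this conjecture. For each word $\omega$ in the letters $1,\dots,n$ he defines a page $S(P;\omega)$ with $n$ differentials
$$d_i:S_m(P;\omega)\to S_{m-1}(P-v^i_\omega;\omega).$$
The homology of $d_j$ is the page $\omega j$, and the second page is $\omega=12\cdots n$. Each of his words reaching the limit still contains $n$ extension steps. Guidolin and Romero [GR] give algorithms for computing the system of a tower. Castelo-Mourelle and Vandervorst [CV] axiomatize spectral systems and study relations between their differentials.

We need the combinatorics of [M2]. Let $T_j\in \mathrm{SL}_n(\mathbb Z)$ replace the $j$-th coordinate of $P$ by $|P|$. For $\omega=j_1\cdots j_k$ put $M_\omega=T_{j_k}\cdots T_{j_1}$ and $\delta^i_\omega=M_\omega^{-1}e_i$. Starting from $\sigma_\emptyset=0$ and $B_\emptyset=\{0\}$, define
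$$\sigma_{\omega j}=\sigma_\omega+\delta^j_\omega,\qquad B_{\omega j}=B_\omega+\{0,\delta^j_\omega\},\qquad v^i_\omega=\sigma_\omega+\delta^i_\omega .$$
Appending $j$ replaces $(\sigma,v^j)$ by $(v^j,2v^j-\sigma)$ and fixes the other $v^i$. Hence
$$\sigma_{12\cdots n}=e_n,\qquad v^j_{12\cdots n}=2e_j-e_{j-1}.\tag{1}$$

### 1.2 New results

Spectral sequences are indexed by filtration and total degree, so $d^r:\mathcal E^r_{s,m}\to\mathcal E^r_{s-r,m-1}$.

**Theorem A (towers).**

1. Put $a_j=2^n-2^{n-j}$. There is a natural, strongly convergent spectral sequence
$$\mathcal E^{2^n}_{s,m}=\bigoplus_{a\cdot P=s}\mathbf H_{P,m}\ \Longrightarrow\ h_m(X_0).$$
The differential $d^{2^n}$ is a sum of $n$ anticommuting differentials, which lower $P$ by $2e_j-e_{j-1}$ for $j=1,\dots,n$.
2. For any $a\in\mathbb Z_{>0}^n$, filter Matschke's model of $X_0$ by the weight $a\cdot P$. Its $r$-th page is $\bigoplus_{a\cdot P=s}\mathbf H_{P,m}$ for all towers and all $h$ if and only if
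$$a_n<r\le\min_j\,(2a_j-a_{j-1}),\qquad a_0=0.$$
This forces $r\ge2^n$, with equality only for the weights in part 1.
3. There is a spectral system with limit $h_*(X_0)$ whose *first* page is $\mathbf H$, reindexed. Every term of it is invariant under levelwise weak equivalences of towers.

For $n=1$, part 1 is the Serre spectral sequence. For $n=2$ it exhibits $H_*(F_2;H_*(F_1;h_*F_0))$ as the $E^4$-page of the filtration by $2P_1+3P_2$.

For the next theorem, let $\mathcal C_0,\dots,\mathcal C_n$ be presentable stable $\infty$-categories with accessible t-structures. In each, assume that $\mathcal C_{\le0}$ is closed under filtered colimits and that $\bigcap_k\mathcal C_{\le k}=0$. For an exact functor $\Phi$, let $L_p\Phi$ be the restriction of $\pi_p\Phi$ to the heart.

**Theorem B (composite functors).** Let $\Phi_k:\mathcal C_{k-1}\to\mathcal C_k$ be exact functors and let $X\in\mathcal C_0$. Assume one of the following:

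- **(H)** every $\Phi_k$ is right t-exact and preserves sums;
- **(C)** every $\Phi_k$ is left t-exact, and $X\in(\mathcal C_0)_{\le N}$ for some $N$.

Then $\Phi_n\cdots\Phi_1X$ has a functorial filtration with a strongly convergent spectral sequence
$$\mathcal E^{2^n}_{s,m}=\bigoplus_{a\cdot P=s}L_{P_n}\Phi_n\cdots L_{P_1}\Phi_1(\pi_{m-|P|}X)\ \Longrightarrow\ \pi_m\Phi_n\cdots\Phi_1X,$$
where $a_j=2^n-2^{n-j}$. If the categories are presentably symmetric monoidal, compatibly with their t-structures, and the $\Phi_k$ are lax symmetric monoidal, then so is the filtration.

Let $\mathcal F$ be the category of distributively filtered complexes, the setting of the conjecture. An object is a chain complex $C$ of abelian groups with a subcomplex $C(p)$ for each downset $p\subset\mathbb Z^n$, such that
$$C(\mathbb Z^n)=C,\qquad C(p\cap q)=C(p)\cap C(q),\qquad C(p)=\sum_{P\in p}C({\downarrow}P).$$
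Here ${\downarrow}P=\{Q:Q\le P\}$. Call $C$ *finite* if it has a finite homogeneous basis, each element having a position in $\mathbb Z^n$, such that $C(p)$ is spanned by the elements with position in $p$.

**Theorem C (all operations).** Let $\omega$ be any word in $1,\dots,n$. The natural transformations $S_m(P;\omega)\to S_{m'}(P';\omega)$ on $\mathcal F$ form the infinite cyclic group generated by $\prod_{i\in I}d_i$ if
$$P-P'=\sum_{i\in I}v^i_\omega\quad\text{and}\quad m-m'=|I|$$
for some $I\subset\{1,\dots,n\}$. Otherwise they are zero. Thus the algebra of operations is the exterior algebra $\Lambda(d_1,\dots,d_n)$. Matschke's conjecture holds.

As a consequence, no natural construction on $\mathcal F$ can avoid exponential weights.

**Theorem D (optimality).** Fix $\omega$, $a\in\mathbb Z^n$ and $r\in\mathbb Z$. The following are equivalent.

1. There is a spectral sequence $(\mathcal E^k)_{k\ge r}$, natural in $C\in\mathcal F$ and convergent to $H(C)$ for finite $C$, with a natural isomorphism $\mathcal E^r_{s,m}\cong\bigoplus_{a\cdot P=s}S_m(P;\omega)$.
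2. For all $i$, we have $a\cdot\delta^i_\omega>0$ and $r\le a\cdot v^i_\omega$.

For the second page, these conditions force $a_j\ge2^n-2^{n-j}$ for every $j$.

The main tool is a version for $n$ filtrations of Massey's derived couple [Ma] and Deligne's décalage [De]. Theorem 5.3 extends to $n$ filtrations an equivalence of Cirici and Guillén [CG, Theorem 2.19]. Section 6 uses the description of décalage by the Beilinson t-structure [BMS, An, He].

## 2. Spectral systems

A *system* $E$ is a graded excisive exact couple system over the downsets of $\mathbb Z^n$ [M1, §4]. It consists of groups $E_m(p,q)$, functorial in pairs of downsets $p\supset q$, with natural long exact sequences of triples. Excision says that $E(p,q)\to E(p',q')$ is an isomorphism when $p\setminus q=p'\setminus q'$.

We may therefore write $E(U)$ for a *convex* set $U=p\setminus q$. The *first page* consists of the groups $E(P)=E(\{P\})$, with connecting maps $d_i:E_m(P)\to E_{m-1}(P-e_i)$. Call $E$ *continuous* if $E(p,q)$ commutes with directed unions in $p$. Each $C\in\mathcal F$ gives a continuous system $H(C(p)/C(q))$.

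For $b\supset p\supset q\supset z$, define the term
$$S_m(b,p,q,z)=\frac{\ker\big(\partial:E_m(p,q)\to E_{m-1}(q,z)\big)}{\operatorname{im}\big(\partial:E_{m+1}(b,p)\to E_m(p,q)\big)}\cong\operatorname{im}\big(E_m(p,z)\to E_m(b,q)\big).$$
We use the following facts from [M1, §§4.1–4.2].

**(F1)** Terms are functorial. Enlarging $b$ gives a surjection, and enlarging $z$ gives an injection. For $p\supset p'\supset q$ there is an exact sequence
$$0\to S(b,p',q,z)\to S(b,p,q,z)\to S(b,p,p',z)\to0.$$

**(F2)** For $b\supset p\supset q\supset z\supset q'\supset z'$ there is a natural differential
$$d:S_m(b,p,q,z)\to S_{m-1}(q,z,q',z').$$
It lifts a class to $E_m(p,z)$ and applies $\partial$. Its kernel is $S_m(b,p,q,q')$ and its cokernel is $S_{m-1}(p,z,q',z')$.

**(F3)** If a convex set is a union $U\sqcup U'$ with no point of $U$ comparable to a point of $U'$, then $E(U\sqcup U')=E(U)\oplus E(U')$.

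Components of subsets of $\mathbb Z^n$ are taken with respect to comparability. The *sets* of a term $S(b,p,q,z)$ are $Z$ and $B$, the unions of those components of $p\setminus z$ and of $b\setminus q$, respectively, that meet $p\setminus q$. By (F3) and exactness we obtain:

**(F4)** As a subquotient of $E(p\setminus q)$, the term is the image of $E(Z)$ modulo the kernel of the map to $E(B)$. If $p\setminus q=\{P\}$ and $z\setminus q'=\{P'\}$, the differential (F2) lifts a class to $E(Z)$ and applies the connecting map of the convex set $Z\cup\{P'\}$.

By definition, $S(P;\omega)$ is the term with sets $Z=P-B_\omega$ and $B=P+B_\omega$. By (F4), a differential (F2) between two such terms does not depend on the downsets representing them.

## 3. Derived systems

Fix $j$ and write $T=T_j$. For a point or subset $V$ of $\mathbb Z^n$ put
$$V[m]=T^{-1}V+me_j .$$
We have $Te_j=e_j$, and $T^{-1}e_i=e_i-e_j$ for $i\ne j$. The key property is
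$$x<y\ \Longrightarrow\ Tx+e_j\le Ty.\tag{2}$$
If $p$ is a downset, the sets $p[m]$ are therefore downsets increasing with $m$. Moreover $x<y\in p[m+1]$ implies $x\in p[m]$.

**Lemma 3.1.** Let $W=p\setminus q$. The components of $p[m+1]\setminus q[m]$ are the sets $V[m]\cup V[m+1]$, one for each component $V$ of $W$, together with some isolated points.

*Proof.* The set contains $W[m]\cup W[m+1]$. Any other point $y$ of it lies in $q[m+1]\setminus p[m]$. By (2), every point below $y$ lies in $q[m]$, and no point above $y$ lies in $p[m+1]$. So $y$ is isolated.

Since $W$ is convex, each component $V$ is connected by unit steps. We have
$$w[m]<w[m+1]=(w+e_j)[m],\qquad (w+e_i)[m+1]=w[m]+e_i\quad(i\ne j).$$
Hence $V[m]\cup V[m+1]$ is connected.

Finally, suppose $w[k]\le w'[k']$ with $w,w'\in W$ and $k,k'\in\{m,m+1\}$. If the inequality is strict, (2) gives $w\le w'$. If it is an equality, then $w'-w\in\{0,\pm e_j\}$. In both cases $w$ and $w'$ lie in the same component. ∎

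Define the *$j$-th derived system* by
$$(\mathsf D_jE)_m(p,q)=S_m\big(p[m+1],\,p[m],\,q[m],\,q[m-1]\big).$$
Its connecting map $(\mathsf D_jE)_m(p,q)\to(\mathsf D_jE)_{m-1}(q,z)$ is the differential (F2).

**Theorem 3.2.** $\mathsf D_jE$ is a system, and it is continuous if $E$ is. Its terms are
$$S'_m(b,p,q,z)=S_m\big(b[m+1],\,p[m],\,q[m],\,z[m-1]\big),\tag{3}$$
compatibly with functoriality and differentials. If the left side has sets $Z,B$, then the right side has sets $Z[m]-\{0,e_j\}$ and $B[m]+\{0,e_j\}$.

*Proof.* Write $E'=\mathsf D_jE$ and let $p\supset q\supset z$. By (F2),
$$\begin{aligned}
\operatorname{coker}\big(E'_{m+1}(p,q)\to E'_m(q,z)\big)&=S_m(p[m+1],q[m],z[m],z[m-1]),\\
\ker\big(E'_m(p,q)\to E'_{m-1}(q,z)\big)&=S_m(p[m+1],p[m],q[m],z[m-1]).
\end{aligned}$$
By (F1), $E'_m(p,z)$ is an extension of the second group by the first. This gives the long exact sequence.

By Lemma 3.1, the sets of the term defining $E'_m(p,q)$ depend only on $p\setminus q$. Excision follows from (F4). Continuity follows from exactness of directed colimits.

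Formula (3) follows from the kernel and cokernel formulas in (F2). The statement about sets is Lemma 3.1, applied to $b\setminus q$ and $p\setminus z$.

It remains to compare differentials. Both are natural in sextuples of downsets. Consider the inclusions
$$(p,p,z,z,q',q')\subset(b,p,q,z,q',q')\supset(b,p,q,z,q',z').$$
For the first sextuple the two differentials agree by definition. The first inclusion is surjective on sources, and the second is injective on targets. So they agree for the last sextuple. ∎

For $\omega=j_1\cdots j_k$ put $E^\omega=\mathsf D_{j_k}\cdots\mathsf D_{j_1}E$ and
$$V[m]_\omega=M_\omega^{-1}V+m\sigma_\omega .$$

**Corollary 3.3.** The terms of $E^\omega$ are given by (3), with $[\,\cdot\,]_\omega$ in place of $[\,\cdot\,]$. Its first page is
$$E^\omega_m(Q)=S_m(Q[m]_\omega;\omega).$$
Its first-page differentials are Matschke's $d_1,\dots,d_n$, and these anticommute.

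*Proof.* Induct on the length of $\omega$. Theorem 3.2 gives the formula. It also shows that a term of $E^\omega$ with sets $Z,B$ is a term of $E$ with sets $Z[m]_\omega-B_\omega$ and $B[m]_\omega+B_\omega$. Take $Z=B=\{Q\}$.

Since $(Q-e_i)[m-1]_\omega=Q[m]_\omega-v^i_\omega$, (F4) identifies the differentials. For anticommutativity, filter $\{Q,Q-e_i,Q-e_l,Q-e_i-e_l\}$ by $|\cdot|$, and use (F3) and $\partial\partial=0$ in $E^\omega$. ∎

## 4. Proof of Theorem A

For $a\in\mathbb Z_{>0}^n$ let $L_s=\{P:a\cdot P\le s\}$. This chain of downsets gives an ordinary spectral sequence
$$\mathcal E^r_{s,m}(E,a)=S_m(L_{s+r-1},L_s,L_{s-1},L_{s-r}).$$

**Proposition 4.1.** Let $E$ be continuous, and suppose $a\cdot\sigma_\omega<r\le\min_i a\cdot v^i_\omega$. Then, naturally in $E$,
$$\mathcal E^r_{s,m}(E,a)=\bigoplus_{a\cdot P=s}S_m(P;\omega),\qquad d^r=\sum_{i:\ a\cdot v^i_\omega=r}d_i .$$

*Proof.* First let $\omega$ be empty, so $1\le r\le\min a_i$. The set $L_s\setminus L_{s-1}$ is an antichain. By (F3) and continuity, $\mathcal E^1_s=\bigoplus_{a\cdot P=s}E(P)$.

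Fix $P$ with $a\cdot P=s$. Put $p={\downarrow}P\cup L_{s-r-1}$ and $q=p\setminus\{P\}$. Then
$$q\subset L_{s-r},\qquad q\setminus L_{s-r-1}=\{P-e_i:a_i=r\}.$$
Naturality for $(p,q,L_{s-r-1})\subset(L_s,L_{s-r},L_{s-r-1})$ shows that $d^r$ is $\sum_{a_i=r}d_i$ on the summand $E(P)$. In particular $d^r=0$ for $r<\min a_i$. This proves the first case.

In general put $\rho=a\cdot\sigma_\omega$ and $c_i=a\cdot\delta^i_\omega$. Then $1\le r-\rho\le\min c_i$. We have
$$\{Q:c\cdot Q\le s\}[m]_\omega=L_{s+m\rho}.$$
Corollary 3.3 therefore gives, compatibly with differentials,
$$\mathcal E^{k}_{s,m}(E^\omega,c)=\mathcal E^{k+\rho}_{s+m\rho,\,m}(E,a)\qquad(k\ge1).$$
Apply the first case to $E^\omega$ with $k=r-\rho$. ∎

We recall the model in [M1, Theorem 5.1]. Let $K$ be the $n$-fold simplicial set whose $P$-simplices are families of maps
$$\Delta^{P_i}\times\dots\times\Delta^{P_n}\to X_i\qquad(1\le i\le n)$$
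commuting with the projections. Let $\widetilde X\to|K|$ be the pullback of $X_0\to X_1$. Let $\widetilde X_p$ be the part lying over the cells with multidegree in $p$.

Matschke's theorem says that $E(p,q)=h_*(\widetilde X_p,\widetilde X_q)$ is a system with natural isomorphisms
$$h_*(\widetilde X)\cong h_*(X_0),\qquad S_m(P;12\cdots n)\cong\mathbf H_{P,m}.$$
Clearly $E(U)=0$ if $U$ misses $\mathbb N^n$. The system is continuous because each compact subset of $\widetilde X$ lies over finitely many cells.

**Part 1 and sufficiency in part 2.** Apply Proposition 4.1 with $\omega=12\cdots n$ and use (1). For $a_j=2^n-2^{n-j}$ we have $a_n=2^n-1$, and $2a_j-a_{j-1}=2^n$ for all $j$.

The spaces $\widetilde X_{L_s}$ are empty for $s<0$, and $\operatorname{colim}_s h_*(\widetilde X_{L_s})=h_*(\widetilde X)$. So the spectral sequence converges strongly.

**Necessity in part 2.** Take $h=H(-;\mathbb Q)$.

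First let $X_0=\dots=X_n=[0,1]$, with identity maps. Then $K$ is the singular set of $[0,1]$ in the last direction and is constant in the others. We have
$$\mathcal E^r_{0,0}=\operatorname{im}\big(H_0\widetilde X_{L_0}\to H_0\widetilde X_{L_{r-1}}\big).$$
This is infinite-dimensional if $r\le a_n$, whereas $\mathbf H_{0,0}=\mathbb Q$. So $r>a_n$.

Next let $X_0=\dots=X_{j-1}=S^3$, let $X_{j-1}\to X_j=S^2$ be the Hopf map, and let the remaining spaces be points. Then $\mathbf H$ has one class in each degree $0,1,2,3$. The classes of degrees $1$ and $2$ have weights $a_{j-1}$ and $2a_j$. The class of degree $0$ survives and $H_1(S^3)=0$, so the class of degree $2$ must hit the class of degree $1$. Hence $2a_j-a_{j-1}\ge r$.

These inequalities say that $r-a_n\ge1$ and $r-a_{j-1}\ge2(r-a_j)$. Thus $r=r-a_0\ge2^n$. Equality forces $r-a_j=2^{n-j}$ for all $j$.

**Part 3.** Take $E^\omega$ with $\omega=12\cdots n$. Its first page and limit are as claimed by Corollary 3.3. A levelwise weak equivalence of towers induces an isomorphism on $\mathbf H$. By the five lemma, it induces one on $E^\omega(U)$ for every finite convex $U$.

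Since $M_\omega$ has nonnegative entries, $E^\omega_m(U)=0$ whenever $U$ misses $O_m=\mathbb N^n-mM_\omega\sigma_\omega$. Choose a translate $O$ of $\mathbb N^n$ containing $O_m\cup O_{m-1}$. For a finitely generated downset $p$, the set $p\cap O$ is finite, and
$$E^\omega_m(p,\emptyset)\cong E^\omega_m(p\cap O).$$
So these groups are invariant. Continuity extends this to all $p$, and the five lemma extends it to all pairs. All terms are then invariant. ∎

## 5. Proofs of Theorems C and D

### 5.1 Décalage

Fix $j$ and use the notation of §3. For $C\in\mathcal F$, define a new filtration of the same complex by
$$(\operatorname{Dec}_jC)(p)_m=\{x\in C(p[m])_m:\ dx\in C(p[m-1])\}.$$

**Lemma 5.1.** $\operatorname{Dec}_jC$ lies in $\mathcal F$. Its system is the $j$-th derived system of the system of $C$.

*Proof.* The first two axioms of $\mathcal F$ are clear. For the third, let $x\in(\operatorname{Dec}_jC)(p)_m$ and write $x=\sum_{P\in p[m]}x_P$ with $x_P\in C({\downarrow}P)$. We show that each $x_P$ lies in $(\operatorname{Dec}_jC)({\downarrow}Q)$ for some $Q\in p$.

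If $P=Q[m-1]$ with $Q\in p$, this is immediate. Otherwise $P=Q[m]$ with $Q\in p$, and $P$ is maximal in $p[m]$ by (2). Then
$$dx_P=dx-\sum_{P'\ne P}dx_{P'}\ \in\ C(p[m]\setminus\{P\})\cap C({\downarrow}P)=C({\downarrow}P\setminus\{P\}).$$
By (2), ${\downarrow}P\setminus\{P\}\subset({\downarrow}Q)[m-1]$, as required.

In both systems, the group of $(p,q)$ in degree $m$ consists of the $x\in C(p[m])_m$ with $dx\in C(q[m-1])$, modulo those lying in $dC(p[m+1])+C(q[m])$. Both connecting maps are induced by $d$. ∎

Call a morphism of $\mathcal F$ a *weak equivalence* if it is a quasi-isomorphism on each $C({\downarrow}P)$. By Mayer–Vietoris induction and directed unions, it is then a quasi-isomorphism on each $C(p)$. So it induces an isomorphism of systems, and $\operatorname{Dec}_j$ preserves weak equivalences.

For $n=1$, décalage is inverted by shifting the filtration. For $n>1$ the shifted filtration need not be distributive, so we replace it by a telescope.

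Let $Y=(Y_P)_{P\in\mathbb Z^n}$ be an increasing family of subcomplexes of a complex $C$. On $\mathbb Y=\bigoplus_PY_P$, let $t_i$ be given by the inclusions $Y_P\to Y_{P+e_i}$. Define
$$\operatorname{Tel}Y=\mathbb Y\otimes\Lambda(\epsilon_1,\dots,\epsilon_n)$$
to be the total Koszul complex of $t_1-1,\dots,t_n-1$. Let $(\operatorname{Tel}Y)(p)$ be the sum of the $Y_P\,\epsilon_I$ with $P+e_I\in p$. This is an object of $\mathcal F$. Let $\varepsilon:\operatorname{Tel}Y\to C$ be the sum of the inclusions for $I=\emptyset$, and zero on the other summands.

The complex $\bigoplus_P(\operatorname{Tel}Y)({\downarrow}P)$ is the Koszul complex of the $t_i-\tau_i$ on $\mathbb Y[\tau_1,\dots,\tau_n]$. This resolves $\mathbb Y$. Hence
$$\varepsilon:(\operatorname{Tel}Y)({\downarrow}P)\to Y_P\ \text{ is a quasi-isomorphism.}\tag{4}$$

Put ${\Downarrow}P=\{P':TP'\le TP\}$, so that $({\downarrow}Q)[m]={\Downarrow}(Q[m])$.

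**Lemma 5.2.** Suppose $Y_{P'}\subset Y_P$ whenever $P'\in{\Downarrow}P$. Define subcomplexes $Y^\flat_Q\subset C$ by
$$(Y^\flat_Q)_m=\{x\in(Y_{Q[m]})_m:\ dx\in Y_{Q[m-1]}\}.$$
Then $\varepsilon:(\operatorname{Dec}_j\operatorname{Tel}Y)({\downarrow}Q)\to Y^\flat_Q$ is a quasi-isomorphism.

*Proof.* Put $t=t_j$ and $\mathbb T=\bigoplus_P(\operatorname{Tel}Y)({\Downarrow}P)$. Let $\tau$ act on $\mathbb T$ by the inclusions in direction $e_j$. In degree $m$, the two homology groups to be compared are the parts of multidegree $Q[m+1]$ of $\tau H_m(\mathbb T)$ and $tH_m(\mathbb Y)$. It suffices to show that $\varepsilon:\tau H(\mathbb T)\to tH(\mathbb Y)$ is an isomorphism.

For $i\ne j$, the hypothesis gives inclusions $s_i$ in direction $e_i-e_j$ on $\mathbb Y$, with $t_i=ts_i$. For a summand $Y_{P'}\epsilon_I$ of $(\operatorname{Tel}Y)({\Downarrow}P)$, write
$$P-P'-e_I=\alpha_je_j+\sum_{i\ne j}\alpha_i(e_i-e_j),\qquad\alpha\in\mathbb N^n,$$
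and label the summand by $\tau^{\alpha_j}\prod_{i\ne j}\eta_i^{\alpha_i}$. This identifies $\mathbb T$ with the Koszul complex on $\mathbb Y[\tau,\eta]$ of the operators
$$t-\tau,\qquad ts_i-\tau\eta_i\quad(i\ne j).$$
The map $\varepsilon$ substitutes $\tau=t$ and $\eta_i=s_i$.

The operator $t-\tau$ is injective. So setting $\tau=t$ and $\epsilon_j=0$ is a quasi-isomorphism onto the Koszul complex of the $t(s_i-\eta_i)$ on $\mathbb Y[\eta]$.

Now change variables to $u_i=s_i-\eta_i$. The complex becomes $\mathbb Y\otimes R$ with differential $d\otimes1\pm t\otimes d_R$, where $R$ is the Koszul complex of the $u_i$ on $\mathbb Z[u]$. We have $R=\mathbb Z\oplus\bar R$, where $\bar R$ has a $\mathbb Z$-linear contraction $\kappa$. The map $\varepsilon$ is the projection to $\mathbb Y\otimes\mathbb Z$. On the other summand $\mathbb Y\otimes\bar R$, the map $\pm1\otimes\kappa$ is a null-homotopy of $t$. The claim follows. ∎

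Let $W_\omega$ be the class of morphisms inducing an isomorphism on the page $\omega$. For $\omega=j_1\cdots j_k$ put $\operatorname{Dec}_\omega=\operatorname{Dec}_{j_k}\cdots\operatorname{Dec}_{j_1}$.

**Theorem 5.3.** $\operatorname{Dec}_\omega$ induces an equivalence $\mathcal F[W_\omega^{-1}]\simeq\mathcal F[W_\emptyset^{-1}]$.

*Proof.* For $G\in\mathcal F$ define subcomplexes $Y(G)_P$ by
$$(Y(G)_P)_m=G\big({\downarrow}(TP-me_j)\big)_m,$$
and put $\operatorname{Sh}G=\operatorname{Tel}Y(G)$. Lemma 5.2 applies, and $Y(G)^\flat_Q=G({\downarrow}Q)$. So there is a natural weak equivalence
$$\operatorname{Dec}_j\operatorname{Sh}G\to G.\tag{5}$$

For $C\in\mathcal F$ we have $Y(\operatorname{Dec}_jC)_P\subset C({\Downarrow}P)\supset C({\downarrow}P)$. This gives a natural zigzag
$$\operatorname{Sh}\operatorname{Dec}_jC\longrightarrow\operatorname{Tel}C({\Downarrow}\bullet)\longleftarrow\operatorname{Tel}C({\downarrow}\bullet)\longrightarrow C,\tag{6}$$
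compatible with the maps $\varepsilon$ to the underlying complex of $C$.

Apply $\operatorname{Dec}_j$ to (6). Each of the first three objects then maps by $\varepsilon$ to $\operatorname{Dec}_jC$, and each of these maps is a weak equivalence. For the first this is (5). For the second it is Lemma 5.2, since $C({\Downarrow}\bullet)^\flat_Q=(\operatorname{Dec}_jC)({\downarrow}Q)$. For the third it follows from (4). So $\operatorname{Dec}_j$ sends every arrow of (6) to a weak equivalence.

By Corollary 3.3 and Lemma 5.1, $W_{j\omega}=\operatorname{Dec}_j^{-1}(W_\omega)$. By (5), $\operatorname{Sh}$ sends $W_\omega$ into $W_{j\omega}$. Thus (5) and (6) make $\operatorname{Dec}_j$ and $\operatorname{Sh}$ inverse equivalences between $\mathcal F[W_{j\omega}^{-1}]$ and $\mathcal F[W_\omega^{-1}]$. Induct on the length of the word. ∎

### 5.2 Proof of Theorem C

**The operations.** The page $\omega$ is the first page composed with $\operatorname{Dec}_\omega$. Natural transformations between functors that invert a class of morphisms are the same before and after localization. By Theorem 5.3 and the reindexing in Corollary 3.3, we may therefore assume that $\omega$ is empty.

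Fix $P$ and $m$. Let $\mathsf K=\Lambda(\xi_1,\dots,\xi_n)$, with $\xi_I$ at position $P-e_I$ and in degree $m-|I|$. Its differential is multiplication by $\sum\xi_i$. Its first page is the free $\Lambda(d_1,\dots,d_n)$-module on the class $[1]$.

For $C\in\mathcal F$, the inclusions $t_1,\dots,t_n$ form a regular sequence on $\bigoplus_PC({\downarrow}P)$, because
$$C({\downarrow}(P-e_k))\cap\sum_{i<k}C({\downarrow}(P-e_i))=\sum_{i<k}C({\downarrow}(P-e_i-e_k)).$$
The complex of filtered maps $\mathsf K\to C$ is, up to shift, the multidegree $P$ part of their Koszul complex. Evaluation at $1$ is therefore a quasi-isomorphism from it to the corresponding shift of $C({\downarrow}P)/C({\downarrow}P\setminus\{P\})$.

So every class in $E_m(P)$ is the image of $[1]$ under a morphism $\mathsf K\to C$. A natural transformation out of $E_m(P)$ is determined by its value on $[1]$. That value is $\lambda[1]$ for a unique $\lambda\in\Lambda(d_1,\dots,d_n)$, so the transformation equals $\lambda$.

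**The conjecture.** Each $d_j$ enlarges $Z$ and $B$, because $B_\omega$ is finite and hence $B_{\omega j}\supsetneq B_\omega$.

Conversely, let $d:S(P;\omega)\to S(P';\omega)$ be a differential whose kernel is a term with set $Z^*\supsetneq Z=P-B_\omega$. Both sets are convex and connected, and $Z$ is an upper subset of $Z^*$. We construct a complex on which $d\ne0$.

On the free abelian group $\mathbb Z[Z]$, let $t_i[x]=[x+e_i]$ if $x+e_i\in Z$, and $t_i[x]=0$ otherwise. These operators commute by convexity. Give
$$C=\mathbb Z[Z]\otimes\Lambda(\xi_1,\dots,\xi_n)$$
the differential $\sum_i(1-t_i)\xi_i$. Place $[x]\xi_I$ at position $x-e_I$ and in degree $-|I|$.

For $W=Z$ or $W=Z^*$, the group $E_0(W)$ consists of the functions $W\to\mathbb Z$ that vanish off $Z$ and are constant along unit steps. Hence $E_0(Z)=\mathbb Z$ maps onto $E_0(P)=\mathbb Z$, while $E_0(Z^*)=0$. There are no boundaries in degree $0$. By (F4), $S_0(P;\omega)=\mathbb Z$ and $d$ is injective on it.

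Thus $d$ is a nonzero natural operation of degree $-1$. It follows that $P-P'=v^i_\omega$ for some $i$, and $d=d_i$ by (F4). By induction, iterated homology produces only the pages $\omega$, and each has exactly $n$ such differentials. ∎

### 5.3 Proof of Theorem D

**Lemma 5.4.** Let $G\in\mathcal F$ be finite and concentrated in degrees $0$ and $1$. There is a $C$ of the same kind with a weak equivalence $\operatorname{Dec}_\omega C\to G$.

*Proof.* By induction it suffices to treat one letter $j$. If a basis element $y$ occurs in $dx$, call the position of $x$ minus that of $y$ a *gap*. Gaps lie in $\mathbb N^n$.

Suppose a gap $w$ has $|w|\ge2$, and choose $e_i\le w$. Adjoin basis elements $x',y'$ at the position of $x$ minus $e_i$. Put $dx'=y'-y$, and replace $y$ by $y'$ in $dx$. The map to $G$ with $x'\mapsto0$ and $y'\mapsto y$ is a weak equivalence. The gap $w$ has been replaced by $e_i$, $0$ and $w-e_i$. So we may assume that all gaps lie in $\{0,e_1,\dots,e_n\}$.

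Now move each basis element of degree $m$ from its position $Q$ to $Q[m]$. A gap $w$ becomes $T^{-1}w+e_j$, which is $e_j$, $2e_j$ or $e_i$. These lie in $\mathbb N^n$, so the result is an object $C\in\mathcal F$. It satisfies $\operatorname{Dec}_jC=G$. ∎

Put $\rho=a\cdot\sigma_\omega$ and $c_i=a\cdot\delta^i_\omega$, so that $a=M_\omega^{\mathsf T}c$.

Assume condition 2. Then $a$ is positive. Proposition 4.1 gives the required spectral sequence from page $\rho+\min c_i$ on. If $r$ is smaller, precede it by zero differentials.

Assume condition 1. For $w\in\mathbb N^n\setminus\{0\}$, apply Lemma 5.4 to the complex $dx=y$, with $x$ at $w$ and $y$ at $0$. We obtain a finite acyclic complex $C_w$. Its page $\omega$ consists of two copies of $\mathbb Z$, at
$$(P,m)=(0,0)\quad\text{and}\quad(\sigma_\omega+M_\omega^{-1}w,\,1).$$
By convergence they must be joined by a nonzero differential $d^{\rho+c\cdot w}$. Hence $\rho+c\cdot w\ge r$ for all such $w$. This gives $c_i\ge0$ and $r\le\rho+c_i=a\cdot v^i_\omega$.

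Suppose $c_i=0$. Then $r\le\rho$. By Theorem C, every nonzero natural operation of degree $-1$ on the page $\omega$ lowers weight by at least $\rho$. By induction $d^k=0$ for $r\le k<\rho$, so $d^\rho$ is a natural operation on the page $\omega$. The complex $C_{2e_i}$ shows that it has a nonzero component lowering $P$ by $\sigma_\omega+2\delta^i_\omega$. This vector is none of the $v^l_\omega$, contradicting Theorem C. So condition 2 holds.

For $\omega=12\cdots n$, the weights $2^n-2^{n-j}$ correspond to $c=(1,\dots,1)$. Since $M_\omega$ has nonnegative entries, they are coordinatewise minimal. ∎

## 6. Proof of Theorem B

Let $\mathcal C$ be one of the categories $\mathcal C_k$. For a decreasing filtration $A=(A^s)_{s\in\mathbb Z}$ in $\mathcal C$, write $|A|$ for its colimit. We use the Beilinson t-structure on filtrations, with the following properties [An, §3; cf. BMS, §5].

- $A$ is connective if and only if $\operatorname{gr}^sA\in\mathcal C_{\ge-s}$ for all $s$.
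- $A$ is coconnective if and only if $\lim A^s=0$ and $\operatorname{gr}^sA\in\mathcal C_{\le-s}$ for all $s$.
- $\operatorname{gr}^s\tau^{B}_{\ge w}A=\tau_{\ge w-s}\operatorname{gr}^sA$.

In the monoidal setting, the Whitehead tower $\tau^B_{\ge *}$ and the décalage $w\mapsto|\tau^B_{\ge w}A|$ are lax symmetric monoidal [He, An].

We stretch a filtration before applying décalage. Put
$$\widetilde A^s=A^{\lceil s/2\rceil},\qquad(\mathsf RA)^w=|\tau^B_{\ge w}\widetilde A|.$$
Then $\operatorname{gr}^{2s}\widetilde A=\operatorname{gr}^sA$, and the odd graded pieces of $\widetilde A$ vanish.

Call $A$ *tame* if the connectivity of $A^s$ tends to $\infty$ as $s\to\infty$. Call it *strictly tame* if $A^s=0$ for $s\gg0$ and $\operatorname{gr}^sA\in\mathcal C_{\le c(s)}$ for integers $c(s)$ that tend to $-\infty$ as $s\to-\infty$. A strictly tame filtration is tame.

**Lemma 6.1.** If $A$ is tame, then $\mathsf RA$ is tame, $|\mathsf RA|\simeq|A|$, and naturally
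$$\operatorname{gr}^w\mathsf RA\simeq\bigoplus_{2s+m=w}\Sigma^m\pi_m\operatorname{gr}^sA.\tag{7}$$
If $A$ is strictly tame, so is $\mathsf RA$, and these sums are finite.

*Proof.* Put $N_w=\tau^B_{\ge w}\widetilde A$ and $U_w=\tau^B_{<w}\widetilde A$. By tameness, $\operatorname{gr}^sU_w=\tau_{<w-s}\operatorname{gr}^s\widetilde A$ vanishes for $s\gg0$. Since $\lim_sU_w^s=0$, we get
$$U_w^s=0\quad\text{and}\quad N_w^s=\widetilde A^s\qquad(s\gg0).\tag{8}$$
Descending induction on $s$ gives $U^s_w\in\mathcal C_{<w-s}$. So $\operatorname{colim}_{w\to-\infty}U_w^s$ lies in $\bigcap_k\mathcal C_{\le k}=0$. Hence $|\mathsf RA|\simeq|A|$.

Given $k$, choose $s_0$ with $\widetilde A^s\in\mathcal C_{\ge k}$ for $s\ge s_0$. For $w\ge k+s_0$, every graded piece of $N_w$ lies in $\mathcal C_{\ge k}$. By (8), so does $|N_w|$. Thus $\mathsf RA$ is tame.

Let $G=N_w/N_{w+1}$, so $|G|=\operatorname{gr}^w\mathsf RA$. By (8), $G^s=0$ for $s\gg0$. Its odd graded pieces vanish, and
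$$\operatorname{gr}^{2s}G=\Sigma^{w-2s}\pi_{w-2s}\operatorname{gr}^sA .$$
Therefore $G^{2s+1}=G^{2s+2}\in\mathcal C_{\le w-2s-2}$. This gap of two degrees makes $\tau_{\ge w-2s}G^{2s}\to\operatorname{gr}^{2s}G$ an equivalence. We obtain natural sections $\operatorname{gr}^{2s}G\to G^{2s}$, and their sum gives (7).

Finally let $A$ be strictly tame. The pairs $(s,m)$ with $\pi_m\operatorname{gr}^sA\ne0$ have both coordinates bounded above, so the sums (7) are finite. For $w\gg0$ all graded pieces of $N_w$ vanish, so $N_w=0$ by (8). For each $k$, only finitely many of these pairs have $m\ge k$. By (7), $\mathsf RA$ is strictly tame. ∎

*Proof of Theorem B.* In case (H), applying $\Phi_k$ levelwise preserves tameness and commutes with $|\cdot|$ and with sums.

In case (C), it preserves strict tameness. It also commutes with $|\cdot|$ on strictly tame filtrations. Indeed, $|A|/A^s\in\mathcal C_{\le c'(s)}$ with $c'(s)\to-\infty$ as $s\to-\infty$. The same holds after applying $\Phi_k$, so the colimit of these cofibres vanishes.

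Let $V_0$ be the filtration equal to $X$ for $s\le0$ and to $0$ for $s>0$. Define
$$V_k=\Phi_k\mathsf RV_{k-1}.$$
By Lemma 6.1, $V_n$ is tame and $|V_n|=\Phi_n\cdots\Phi_1X$. For each $m$ we have $\pi_mV_n^w=0$ for $w\gg0$, and $\pi_m$ commutes with filtered colimits. So the spectral sequence of $V_n$ converges strongly.

By (7),
$$\pi_m\operatorname{gr}^wV_k=\bigoplus_{2s+m'=w}L_{m-m'}\Phi_k\big(\pi_{m'}\operatorname{gr}^sV_{k-1}\big).$$
By induction, $\pi_m\operatorname{gr}V_n$ is the sum of the objects $L_{P_n}\Phi_n\cdots L_{P_1}\Phi_1(\pi_{m-|P|}X)$. The summand indexed by $P$ has weight
$$w=\sum_{k=0}^{n-1}2^{n-1-k}\,(m-P_{k+1}-\dots-P_n)=(2^n-1)m-a\cdot P.$$
Reindex by $s=(2^n-1)m-w$. A differential raising $w$ by $l\ge1$ then lowers $s$ by $2^n-1+l$. This is the stated spectral sequence.

For the last assertion, $X\mapsto V_0$ is symmetric monoidal. So is stretching, which is left Kan extension along $s\mapsto2s$. Décalage and the $\Phi_k$ are lax symmetric monoidal. Hence so is $X\mapsto V_n$. ∎

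**Examples.**

1. Take $\mathcal C_k=\operatorname{Fun}(X_{k+1},\mathrm{Sp})$, and let the $\Phi_k$ be left Kan extensions along the tower. Case (H) gives a spectral sequence with the initial page and abutment of Theorem A(1), now for homology twisted by any parametrized spectrum on $X_0$. Right Kan extensions and case (C) give a multiplicative spectral sequence for cohomology with coefficients in a ring.
2. Let $G_1,\dots,G_n$ be composable left exact functors between Grothendieck abelian categories. Case (C) gives one ordinary spectral sequence
$$R^{P_n}G_n\cdots R^{P_1}G_1(A)\ \Longrightarrow\ H^{|P|}(RG_n\cdots RG_1A).$$
Under the usual acyclicity hypotheses, the abutment is $R^{|P|}(G_n\cdots G_1)(A)$.

Where Theorems A and B both apply, their spectral sequences have the same initial page, indexing and abutment. I do not prove that they are isomorphic, and no result above depends on this.
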